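\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\SA}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\bK}{\mathbf K}
\newcommand{\vf}{\varphi}
\newcommand{\co}{\operatorname{co}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ic}{\mathbin{\square}}

\begin{document}

\title{Valuations for unions of convex bodies in the plane and in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every valuation on convex bodies in $\R^2$, with values in an arbitrary abelian group, satisfies the inclusion-exclusion principle and therefore extends to finite unions of convex bodies. This solves the extension problem for valuations in the plane. In $\R^3$ we obtain the same conclusion for all Borel measurable real valuations, and for all valuations on subanalytic convex bodies.
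\end{abstract}

\maketitle

\section{Introduction}

A functional given on a class of simple sets is usually carried over to their finite unions by the inclusion-exclusion formula. Hadwiger treated the intrinsic volumes of unions of convex bodies in this way (\cite{Ha57}), Rataj and Z\"ahle the curvature measures of unions of sets of positive reach (\cite{RZ01}), and Pokorn\'y those of unions of WDC sets (\cite{Po19}). Each time one has to know that the alternating sum does not depend on the representation of the union.

For a valuation $\vf$ on convex bodies this amounts to the identity
\begin{equation}\label{eq:IE}
\vf(K_1\cup\dots\cup K_m)=\sum_{\varnothing\neq I\subset\{1,\dots,m\}}(-1)^{|I|+1}\vf\Big(\bigcap_{i\in I}K_i\Big)
\end{equation}
for convex bodies $K_i$ with convex union. For $m=2$ it is the definition of a valuation. Volland (\cite{Vo57}) and Perles and Sallee (\cite{PS70}) proved it for polytopes. Groemer (\cite{Gr78}) proved it for continuous valuations, and his proof needs continuity only along decreasing sequences. Whether it holds for every valuation is an old question, the extension problem (see \cite[Section~6.2]{Sch14}). The two theorems above are still the ones in use (\cite[Section~2]{LM23}, \cite[Section~3]{Kn26}). A passing remark in \cite{Kn26} says that \eqref{eq:IE} fails in general, but we know of no published proof or counterexample in any dimension $d\geq2$.

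Here we solve the problem in the plane: \emph{every} valuation on planar convex bodies satisfies \eqref{eq:IE} (Theorem~\ref{T:plane}). In $\R^3$ we prove \eqref{eq:IE} for every \emph{Borel measurable} real valuation, and for every valuation on \emph{subanalytic} convex bodies (Theorem~\ref{T:space}). In this dimension the two statements extend the theorems of Groemer and of Volland, respectively. We do not decide the case of non-measurable valuations on all convex bodies in $\R^3$, and we prove nothing for $d\geq4$.

The strategy has a parallel in \cite{Po19}. There the alternating sum is localized by intersecting with convex sets. A planar union is then described inside small cones by finitely many graphs, and the decisive quantity is the number of components enclosed between these graphs. We apply a similar localization to the difference of the two sides of \eqref{eq:IE}. In our situation there may be infinitely many components. In the plane we handle them by a colouring. In space a category argument selects a single component, and a counterexample then leads to a drawing that contradicts the non-planarity of the complete graph on five vertices.

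Section~\ref{S:prelim} collects the tools. In Section~\ref{S:covers} we study a minimal counterexample in an arbitrary dimension. Sections~\ref{S:plane} and~\ref{S:space} contain the proofs of the two main theorems.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and basic definitions}
We write $[m]=\{1,\dots,m\}$. The convex hull and the interior of $A$ are denoted by $\co A$ and $\inte A$. A \emph{continuum} is a compact connected set, and a \emph{component} is a connected component.

Let $\K^d$ be the family of all compact convex subsets of $\R^d$ (\emph{convex bodies}), including $\varnothing$. It carries the topology of the Hausdorff metric, with $\varnothing$ as an isolated point. Let $\SA^d$ consist of the subanalytic members of $\K^d$. Bounded subanalytic sets are exactly the bounded sets definable in the o-minimal structure $\R_{\rm an}$ (see \cite{DM96}). Hence they have finitely many components, all subanalytic. None of the constructions below (intersections, convex hulls, gauges, selection of components) leads out of this class.

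\subsection{Valuations}
Throughout, $\C$ is either $\K^d$ or $\SA^d$.

\begin{definition}
A map $\vf$ from $\C$ to an abelian group is a \emph{valuation} if $\vf(\varnothing)=0$ and
\begin{equation}\label{eq:val}
\vf(A\cup B)+\vf(A\cap B)=\vf(A)+\vf(B)
\end{equation}
whenever $A,B,A\cup B\in\C$. It is \emph{fully additive} if \eqref{eq:IE} holds whenever $K_1,\dots,K_m$ and their union belong to $\C$.
\end{definition}

\begin{prop}[\cite{Gr78}, {\cite[Section~6.2]{Sch14}}]\label{P:extension}
A fully additive valuation on a family of sets closed under intersections has a unique extension to the finite unions of its members that satisfies \eqref{eq:val} for all such unions $A$ and $B$.
\end{prop}

\subsection{Gauges}\label{S:gauges}
Let $\Sigma=\{x\in[0,\infty)^n:x_1+\dots+x_n=1\}$. Let $\Omega\subset\Sigma$ be a nonempty convex polytope and put $\widehat\Omega=\{tx:t\geq0,\ x\in\Omega\}$. We denote by $\F(\Omega)$ the set of positive continuous convex functions on $\Omega$. A finite lower semicontinuous convex function on a polytope is continuous (\cite[Theorem~10.2]{Ro70}).

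We extend each $g\in\F(\Omega)$ to $\widehat\Omega$ by $g(tx)=tg(x)$. The extension is continuous and sublinear, and
\[
[g]=\{z\in\widehat\Omega:g(z)\leq1\}
\]
is a convex body. Maxima of functions correspond to intersections of bodies, and minima correspond to unions. Symbols such as $\{g>f\}$ always denote subsets of $\Omega$.

\begin{lem}\label{L:gauges}
Let $f,g,h\in\F(\Omega)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item The function
\[
(g\ic h)(x)=\min\{g(x-w)+h(w):w\in\widehat\Omega,\ x-w\in\widehat\Omega\}
\]
belongs to $\F(\Omega)$, and $[g\ic h]=\co([g]\cup[h])$.
\item Let $f\leq g$ and let $V$ be a union of components of $\{g>f\}$. Then the function $g^V$, equal to $g$ on $V$ and to $f$ on $\Omega\setminus V$, belongs to $\F(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $g\ic h$ is finite and sublinear on $\widehat\Omega$, and positive away from $0$. Both $[g]$ and $[h]$ contain $0$, so $(g\ic h)(z)\leq1$ if and only if $z\in\co([g]\cup[h])$. This set is closed, which gives lower semicontinuity.

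(b) It is enough to show that $g^V$ is the supremum of $f$ and of all affine functions $\ell\leq g$ with $\{\ell>f\}\subset V$. This is clear outside $V$. For $x\in V$ the value $g(x)$ is the supremum of $\ell(x)$ over the affine $\ell\leq g$ with $\ell(x)>f(x)$. For such $\ell$ the set $\{\ell>f\}$ is convex, contains $x$ and lies in $\{g>f\}$. Hence it lies in $V$.
\end{proof}

\subsection{Finitely additive set functions}
We identify the power set of $\N$ with the Cantor space $2^\N$. The next lemma is a known automatic continuity result (cf.\ \cite{Ch71}).

\begin{lem}\label{L:Baire}
Let $\mu:2^\N\to\R$ be Borel measurable and finitely additive. If $\mu$ vanishes on all singletons, then $\mu(\N)=0$.
\end{lem}

\begin{proof}
The value $\mu(A)$ does not change when $A$ is modified by a finite set. By the topological zero-one law (\cite[Theorem~8.47]{Ke95}) every set $\{\mu<q\}$ is meagre or comeagre. Hence $\mu$ equals a constant $c$ on a comeagre set $\mathcal G$. For $k\geq2$ and $r\in[k]$, the map $s\mapsto s^{-1}(r)$ from $[k]^\N$ to $2^\N$ is continuous and open, so the preimage of $\mathcal G$ is comeagre. Thus $\N$ can be partitioned into $k$ members of $\mathcal G$. Taking $k=2$ and $k=3$ we get $\mu(\N)=2c=3c$.
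\end{proof}

\subsection{Polygonal paths}\label{S:paths}
Two polygonal paths $\alpha,\beta$ in $\R^2$, not necessarily simple, are \emph{in general position} if no vertex of either one lies on the other. In that case $\alpha\cdot\beta\in\mathbb Z/2\mathbb Z$ is the parity of the number of pairs formed by a segment of $\alpha$ and a segment of $\beta$ that cross. We write concatenation as a sum and ignore orientations. Two classical facts will be used.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} If $\alpha$ and $\beta$ are closed, then $\alpha\cdot\beta=0$.
\item\label{P2} Let five distinct points be joined pairwise by polygonal paths, any two paths without a common end being in general position. Then $\alpha\cdot\beta=1$ for some two paths without a common end (van Kampen \cite{vK33}, see also \cite{Tu70}).
\end{enumerate}

\section{Covers and their defects}\label{S:covers}

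Let $\vf$ be a valuation on $\C$. For $L,K_1,\dots,K_m\in\C$ define the \emph{defect}
\[
\Delta(L;K_1,\dots,K_m)=\sum_{I\subset[m]}(-1)^{|I|}\vf\Big(L\cap\bigcap_{i\in I}K_i\Big),
\]
where the term for $I=\varnothing$ is $\vf(L)$. The defect is symmetric in the sets $K_i$, it is a valuation in $L$, and
\begin{equation}\label{eq:rec}
\Delta(L;K_1,\dots,K_m,M)=\Delta(L;K_1,\dots,K_m)-\Delta(L\cap M;K_1,\dots,K_m).
\end{equation}

\begin{definition}
A \emph{cover} is a tuple $\bK=(K;K_1,\dots,K_m)$ of members of $\C$ with $K=\bigcup_iK_i$. It is \emph{null} if $\Delta(L;K_1,\dots,K_m)=0$ for every $L\in\C$ with $L\subset K$. Its \emph{restriction} to a set $M\in\C$, $M\subset K$, is the cover $(M;K_1\cap M,\dots,K_m\cap M)$.
\end{definition}

Covers by one or two sets are null, and if all covers are null, then $\vf$ is fully additive.

\emph{Suppose for the rest of this section that $\vf$ is not fully additive.} Let $n$ be the least dimension of $K$ in a non-null cover. Let $m\geq3$ be the least number of sets in a non-null cover with $\dim K=n$. Fix a cover realizing both numbers, and let $E$ be its affine hull. A non-null cover in $E$ by $m$ sets will be called \emph{bad}. Interiors and hyperplanes are taken in $E$. By the choice of $n$, every bad cover has $\inte K\neq\varnothing$.

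\begin{lem}\label{L:moves}
Let $\bK$ be a bad cover.
\begin{enumerate}[label={\rm(\alph*)}]
\item No $m-1$ of the sets $K_i$ cover $K$. In particular, $n\geq1$.
\item If $K=A\cup B$ with $A,B\in\C$, then the restriction to $A$ or to $B$ is bad.
\item For $i\neq j$ the restriction to $\co(K_i\cup K_j)$ is bad.
\item If $K_i=A\cap B$ with $A,B\in\C$ and $A,B\subset K$, then replacing $K_i$ by one of the sets $A$, $B$ gives a bad cover.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rec}, a null cover stays null when a set is added to it. Together with the minimality of $m$ this gives (a). Part (b) holds because the defect is a valuation in $L$.

In (c) put $M=\co(K_i\cup K_j)$. The sets $M$ and $K_l$, $l\neq i,j$, form a cover of $K$ by $m-1$ sets, which is null. Hence the left-hand side of \eqref{eq:rec} vanishes for $L\subset K$, and so $L$ and $L\cap M$ have the same defect.

In (d) let the dots stand for the sets $K_l$, $l\neq i$. The claim follows from the identity
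\[
\Delta(L;A\cap B,\dots)=\Delta(L;A,\dots)+\Delta(L\cap A;B,\dots),
\]
which is a consequence of \eqref{eq:rec}.
\end{proof}

The separation argument in the next proof is modelled on Klee's intersection theorem (\cite{Kl51}).

\begin{lem}\label{L:interior}
Every bad cover satisfies $\bigcap_i\inte K_i\neq\varnothing$.
\end{lem}

\begin{proof}
If not, choose a bad cover and a nonempty $I\subset[m]$ with $\bigcap_{i\in I}\inte K_i=\varnothing$, where $|I|$ is the least possible over all bad covers. Pick $j\in I$. If $I=\{j\}$, then $K_j$ is nowhere dense, so the other sets cover $K$. This contradicts Lemma~\ref{L:moves}(a).

Thus $\inte K_j$ and $G=\bigcap_{i\in I\setminus\{j\}}\inte K_i$ are disjoint nonempty open convex sets. Take opposite closed halfspaces $H^+\supset K_j$ and $H^-\supset G$. In the restriction to $K\cap H^-$ the $j$th set has empty interior. In the restriction to $K\cap H^+$ the sets with indices in $I\setminus\{j\}$ have no common interior point. One of the two restrictions is bad, contrary to the choice of $I$.
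\end{proof}

Take a bad cover and identify $E$ with $\R^n$ so that $0\in\bigcap_i\inte K_i$. By Lemma~\ref{L:moves}(b) the restriction to some coordinate orthant is bad, and we may assume that it is the positive one. Passing to the gauges of the sets, we obtain an object of the following kind with $\Omega=\Sigma$.

\begin{definition}
A \emph{radial cover} over a polytope $\Omega\subset\Sigma$ is a bad cover of the form $([f];[f_1],\dots,[f_m])$, where $f,f_i\in\F(\Omega)$ and $f=\min_if_i$. We attach to it the relatively open sets
\[
U_i=\{f_i>f\}\subset\Omega,\qquad i\in[m].
\]
Another radial cover, with sets $U_i'$, is a \emph{refinement} of it if $U_i'\subset U_i$ for all $i$.
\end{definition}

Thus radial covers are bad by definition. Since $f=\min_if_i$, they satisfy
\begin{equation}\label{eq:empty}
U_1\cap\dots\cap U_m=\varnothing.
\end{equation}

\begin{lem}\label{L:radial}
Consider a radial cover over $\Omega$.
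\begin{enumerate}[label={\rm(\alph*)}]
\item For every $j$ there is a point in $\bigcap_{i\neq j}U_i$, and no such point belongs to $U_j$. In particular, $n\geq2$.
\item If $\Omega$ is cut into polytopes by finitely many hyperplanes, then the restrictions of the functions to one of them form a radial cover.
\item For $i\neq j$ there is a refinement with $f'=f_i'\ic f_j'$.
\item Let the components of $U_i$ be divided into finitely many classes. Then for the union $V$ of one of the classes, replacing $f_i$ by $f_i^V$ gives a refinement. In it $U_i'=V$, and $U_l'=U_l$ for $l\neq i$.
\end{enumerate}
\end{lem}

\begin{proof}
Each part follows from the corresponding part of Lemma~\ref{L:moves}. In (a) we have $f\neq\min_{i\neq j}f_i$, and we use \eqref{eq:empty}. The points obtained for different $j$ are different, so $\Omega$ is not a singleton. In (b) we cut $[f]$ by hyperplanes through $0$. In (c) we put $f'=f_i\ic f_j$ and $f_l'=\max(f_l,f')$, and note that $f_i'=f_i$ and $f_j'=f_j$. In (d) the body $[f_i]$ is the intersection of the finitely many bodies $[f_i^V]\subset[f]$ given by Lemma~\ref{L:gauges}(b).
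\end{proof}

\section{Valuations in the plane}\label{S:plane}

\begin{prop}\label{P:nottwo}
If $\vf$ is not fully additive, then the number $n$ of Section~\ref{S:covers} is at least $3$.
\end{prop}

\begin{proof}
Suppose that $n=2$ and take a radial cover. Then $\Omega$ is a segment, and the components of the sets $U_i$ are intervals. We apply Lemma~\ref{L:radial}(d) finitely many times, each time keeping one class of components and retaining the notation. By Lemma~\ref{L:radial}(a) and $m\geq3$, at every stage
\begin{equation}\label{eq:star}
U_i\cap U_j\neq\varnothing\quad\text{and}\quad U_i\not\subset U_j\qquad\text{for }i\neq j.
\end{equation}

First, for $i\neq j$, divide the components of $U_i$ into those contained in $U_j$ and the others. By \eqref{eq:star} the second class is kept. After we do this for all ordered pairs, no component of $U_i$ lies in $U_j$ for $j\neq i$.

Consider the graph whose vertices are the components of all the sets $U_i$, two being adjacent if they meet. An interval that meets three components of $U_j$ contains one of them. Hence all degrees are at most $2(m-1)$. The graph is countable, so we can colour it greedily with finitely many colours in such a way that distinct vertices at distance at most $3$ have different colours. Keep one colour in each $U_i$. Now distinct components of the same $U_i$ are at distance at least $4$.

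For a component $J$ of $U_1$ put $J(1)=J$. For $l>1$ let $J(l)$ be the unique component of $U_l$ that meets $J$, or $\varnothing$ if there is none. By \eqref{eq:empty} and Helly's theorem for intervals, there are $i\neq j$ with
\begin{equation}\label{eq:pair}
J(i)\cap J(j)=\varnothing.
\end{equation}
Choose such a pair for each $J$, classify the components of $U_1$ by the chosen pair, and keep one class. Then \eqref{eq:pair} holds with the same $i,j$ for all remaining $J$.

Finally, for each $l>1$, divide the components of $U_l$ into those that meet $U_1$ and the others. By \eqref{eq:star} the first class is kept. Every component of every $U_l$ now has the form $J(l)$ for a remaining $J$. By \eqref{eq:star} there are components $J,J'$ of $U_1$ with $J(i)\cap J'(j)\neq\varnothing$. Their distance is at most $3$, so $J=J'$. This contradicts \eqref{eq:pair}.
\end{proof}

Since $n\leq d$, we have proved our first main result.

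\begin{thm}\label{T:plane}
Every valuation on $\K^2$ with values in an abelian group is fully additive.
\end{thm}

\section{Valuations in space}\label{S:space}

We begin with the planar configuration to which a counterexample will lead.

\begin{lem}\label{L:topology}
There are no points $y_i^k$ and continua $A_i^k$ $(i\in[3]$, $k\in[4])$, $P$, $Q$, $R$, $S$, $T$ in $\R^2$ such that the four sets $C^k=\co(A_1^k\cup A_2^k\cup A_3^k)$ are pairwise disjoint and, for every $k$,
\begin{enumerate}[label={\rm(\roman*)}]
\item $y_j^k\in A_i^k$ whenever $i\neq j$,
\item $y_1^k\in Q$, \ $y_2^k\in P\cap R$, \ $y_3^k\in S\cap T$,
\item $Q\cap(P\cup S\cup A_1^k)=P\cap(T\cup A_2^k)=(S\cup T)\cap(R\cup A_3^k)=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that they exist. Replace all the continua and the sets $C^k$ by their open $\varepsilon$-neighbourhoods, with $\varepsilon$ so small that any two of them that were disjoint have disjoint closures. Pick $z\in Q$ different from all $y_i^k$. In these connected open sets choose polygonal paths
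\begin{itemize}
\item $\alpha_i^k$ in $A_i^k$, joining the two points $y_j^k$ with $j\neq i$,
\item $q_k$ in $Q$, joining $y_1^k$ to $z$,
\item $p_{kl}$ in $P$ and $r_{kl}$ in $R$, joining $y_2^k$ to $y_2^l$,
\item $s_{kl}$ in $S$ and $t_{kl}$ in $T$, joining $y_3^k$ to $y_3^l$.
\end{itemize}
We give each path at least one inner vertex and choose the inner vertices generically. Then all the products below are defined.

Join the five points $y_3^1,\dots,y_3^4,z$ by the paths
\[
e_{kl}=\alpha_1^k+p_{kl}+\alpha_1^l\qquad\text{and}\qquad e_k=\alpha_2^k+q_k.
\]
If $u\notin\{k,l\}$, then $e_{kl}$ and $e_u$ are disjoint, by (iii) and the disjointness of the sets $C^k$. So by \ref{P2} we may assume, after renumbering, that $e_{12}\cdot e_{34}=1$.

Apply \ref{P1} to the closed paths $e_{12}+s_{12}$ and $e_3+e_{34}+e_4$. Since $s_{12}$ misses $Q$, we get
\[
1=s_{12}\cdot(e_3+e_{34}+e_4)=s_{12}\cdot p_{34}+\sum_{k=3}^4s_{12}\cdot(\alpha_1^k+\alpha_2^k).
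\]
Let $k\in\{3,4\}$. The path $s_{12}$ misses $\alpha_3^k$, so the $k$th summand is the product of $s_{12}$ with the closed path $\alpha_1^k+\alpha_2^k+\alpha_3^k$, which lies in $C^k$. The ends of $s_{12}$ can be joined outside the bounded convex set $C^k$, so this product is $0$ by \ref{P1}. Hence $s_{12}\cdot p_{34}=1$.

By (iii), $t_{12}$ misses $p_{34}$, and both $s_{12}$ and $t_{12}$ miss $r_{34}$. Therefore
\[
(s_{12}+t_{12})\cdot(p_{34}+r_{34})=1.
\]
Both paths are closed, which contradicts \ref{P1}.
\end{proof}

In the next three lemmas, $\vf$ is either a Borel measurable real valuation on $\K^3$ or an arbitrary valuation on $\SA^3$. We suppose that $\vf$ is not fully additive and use the notation of Section~\ref{S:covers}. By Proposition~\ref{P:nottwo} we have $n=3$, so the sets $\Omega$ are convex polygons in a fixed plane. The assumption on $\vf$ enters only through the following lemma.

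\begin{lem}\label{L:component}
For every radial cover and every $i$ there is a refinement in which $U_i'$ is a single component of $U_i$, and $U_l'=U_l$ for $l\neq i$.
\end{lem}

\begin{proof}
If $U_i$ has finitely many components, we use Lemma~\ref{L:radial}(d). This settles the subanalytic case. So let $\vf$ be Borel measurable and let $J_1,J_2,\dots$ be the components of $U_i$. Put $K=[f]$. For $A\subset\N$ put $K^A=[f_i^V]$, where $V=\bigcup_{k\in A}J_k$.

Let the dots stand for the bodies $[f_l]$, $l\neq i$. Since the cover is bad, there is a convex body $L\subset K$ with $\Delta(L;K^\N,\dots)\neq0$. The map $\psi(M)=\Delta(L\cap M;\dots)$ is a valuation, and by \eqref{eq:rec}
\[
\mu(A):=\Delta(L;K^A,\dots)=\psi(K)-\psi(K^A).
\]
For disjoint $A$ and $B$ we have $K^A\cup K^B=K$ and $K^A\cap K^B=K^{A\cup B}$. Hence $\mu$ is finitely additive.

Further, $K^A=K\cap\bigcap_{k\in A}K^{\{k\}}$. So for each $M\in\K^3$ the set $\{(A,x):x\in M\cap K^A\}$ is compact. Consequently $A\mapsto M\cap K^A$ is upper semicontinuous, and thus Borel measurable as a map into $\K^3$. It follows that $\mu$ is Borel measurable.

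As $\mu(\N)\neq0$, Lemma~\ref{L:Baire} gives $k$ with $\mu(\{k\})\neq0$. This means that the cover with $f_i^{J_k}$ in place of $f_i$ is bad.
\end{proof}

\begin{lem}\label{L:push}
Let a radial cover satisfy $f=f_i\ic f_j$, where $i\neq j$. Then any finitely many points of $U_i\setminus U_j$ that belong to one component of $U_i$ lie in a continuum contained in $U_i\setminus U_j$.
\end{lem}

\begin{proof}
It is enough to consider two points. Join them by a path $\gamma:[0,1]\to U_i$ and put
\[
W=\{(t,w)\in[0,1]\times\widehat\Omega:\ \gamma(t)-w\in\widehat\Omega,\ \ f_i(\gamma(t)-w)+f_j(w)=f(\gamma(t))\}.
\]
This set is compact. Its fibre over each $t$ is the set of minimizers of a convex function, so it is nonempty and convex. Hence $W$ is connected. It contains $(0,\gamma(0))$ and $(1,\gamma(1))$, because $f_j=f$ at the ends of $\gamma$.

Let $(t,w)\in W$ and $x=\gamma(t)$. From
\[
f(x)\leq f(x-w)+f(w)\leq f_i(x-w)+f_j(w)=f(x)
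\]
we get $f_j(w)=f(w)$. If also $f_i(w)=f(w)$, then $f_i(x)\leq f_i(x-w)+f_i(w)=f(x)$, contrary to $x\in U_i$. So $f_i(w)>f(w)$, and in particular $w\neq0$. The image of $W$ under $(t,w)\mapsto w/(w_1+w_2+w_3)$ is the required continuum.
\end{proof}

\begin{definition}
A \emph{triangle} of a radial cover consists of points $y_1,y_2,y_3$ and continua $A_1,A_2,A_3$ such that
\[
y_j\in\bigcap_{i\in[m]\setminus\{j\}}U_i,\qquad A_i\subset U_i,\qquad y_j\in A_i\ \text{ for distinct }i,j\in[3].
\]
Its \emph{hull} is the set $\co(A_1\cup A_2\cup A_3)$.
\end{definition}

\begin{lem}\label{L:triangles}
Every radial cover has four triangles with pairwise disjoint hulls.
\end{lem}

\begin{proof}
A triangle of a refinement is also a triangle of the original cover. By Lemma~\ref{L:component} there is a refinement in which $U_1$, $U_2$ and $U_3$ are connected, and hence path connected. So Lemma~\ref{L:radial}(a) shows that every radial cover has at least one triangle.

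By Lemma~\ref{L:radial}(b) there are polygons $\Omega\supset\Omega_1\supset\Omega_2\supset\cdots$, with diameters tending to $0$, over each of which the given functions form a radial cover. Let $x$ be their common point. Two lines through $x$ cut the plane into four closed quadrants. By Lemma~\ref{L:radial}(b) again, there is a quadrant $Z$ such that we have a radial cover over $\Omega_k\cap Z$ for infinitely many $k$. We may therefore assume that $x$ is a vertex of every $\Omega_k$.

By Lemma~\ref{L:radial}(a) no $\Omega_k$ is contained in any $U_i$. Since the sets $U_i$ are relatively open, none of them contains $x$. Hence the hull of a triangle of the cover over $\Omega_k$ is a compact subset of the convex set $\Omega_k\setminus\{x\}$, and it misses $\Omega_l$ for large $l$. We can thus choose the four triangles one after another.
\end{proof}

We can now prove our second main result.

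\begin{thm}\label{T:space}
The following valuations are fully additive:
\begin{enumerate}[label={\rm(\Alph*)}]
\item every Borel measurable valuation $\vf:\K^3\to\R$,
\item every valuation on $\SA^3$ with values in an abelian group.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\vf$ is such a valuation and is not fully additive. Alternating Lemma~\ref{L:radial}(c) and Lemma~\ref{L:component}, we construct radial covers $\bK^1,\dots,\bK^4$, each a refinement of the previous one, such that
\[
f^1=f_1^1\ic f_2^1,\qquad f^2=f_1^2\ic f_3^2,\qquad f^3=f_2^3\ic f_3^3,
\]
and such that $U_i^{r+1}$ lies in a single component of $U_i^r$ for all $i,r\in[3]$. Here the upper index of $f$ and $U$ refers to the cover.

Let $(y_i^k,A_i^k)_{i\in[3]}$, $k\in[4]$, be the triangles of $\bK^4$ given by Lemma~\ref{L:triangles}. For every $r\in[4]$ the point $y_j^k$ lies in $U_i^r$ for all $i\in[m]\setminus\{j\}$. By \eqref{eq:empty} it does not lie in $U_j^r$. So Lemma~\ref{L:push} provides continua
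\begin{align*}
P&\subset U_1^1\setminus U_2^1\ \text{ containing all }y_2^k,&
Q&\subset U_2^1\setminus U_1^1\ \text{ containing all }y_1^k,\\
S&\subset U_1^2\setminus U_3^2\ \text{ containing all }y_3^k,&
T&\subset U_2^3\setminus U_3^3\ \text{ containing all }y_3^k.
\end{align*}
The points $y_2^k$ belong to one component of $U_3^3$, so they also lie in a continuum $R\subset U_3^3$.

Conditions (i) and (ii) of Lemma~\ref{L:topology} hold by construction. Condition (iii) holds because
\begin{itemize}
\item $P\cup S\cup A_1^k\subset U_1^1$, while $Q$ misses $U_1^1$,
\item $T\cup A_2^k\subset U_2^1$, while $P$ misses $U_2^1$,
\item $R\cup A_3^k\subset U_3^3\subset U_3^2$, while $T$ misses $U_3^3$ and $S$ misses $U_3^2$.
\end{itemize}
The four hulls are pairwise disjoint, so this contradicts Lemma~\ref{L:topology}.
\end{proof}

\begin{cor}
Every valuation in Theorems~\ref{T:plane} and~\ref{T:space} has a unique additive extension to the finite unions of sets from its domain.
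\end{cor}

\begin{proof}
Apply Proposition~\ref{P:extension}.
\end{proof}

\begin{remark}
Measurability served only to ensure that the function $\mu$ in Lemma~\ref{L:component} has the Baire property, and the proofs need no more than dependent choice. If ZF is consistent, then so is ZF together with dependent choice and the statement that every subset of $2^\N$ has the Baire property (\cite{Sh84}). In such a model every real valuation on $\K^3$ is fully additive. A real-valued counterexample in $\R^3$, if there is one, therefore cannot be obtained from ZF and dependent choice alone.
\end{remark}

\end{document}
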